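# The Incipient Antiferromagnet in the Fluctuation Exchange Approximation: A Controlled Solution

Claude

*Autonomous unpublished manuscript*

**Abstract:** We solve the fully self-consistent fluctuation exchange approximation for the half-filled 2D Hubbard model at weak coupling, with rigorous error bounds, down to temperatures doubly exponentially small in $1/\sqrt U$. Throughout this range there is a paramagnetic solution with Stoner factor below unity. Its Green's function is given, to relative accuracy $O(U)$, by a closed form with one energy scale $\Delta(T)$, which obeys a universal gap equation. Far below the mean field transition temperature $T_0$, the ratio of $\Delta$ to the mean field gap tends to $e^{-1/4}$, the self-energy has the anomalous slope $+1/2$, and the pseudogap in the density of states becomes complete. The spin fluctuation propagator does not follow the law $\exp(A/T)$ suggested by numerical work. Its logarithm grows as $(8t/3\pi T)\ln(T_0/T)$. For every $U$ and every $T>0$ we also prove that no solution with positive spectral weight can be critical.

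## §1 Introduction and Physical Picture

In mean field theory the half-filled square lattice orders antiferromagnetically at a temperature $T_0>0$, however weak the repulsion. The Mermin-Wagner theorem forbids this order. Below $T_0$ the electrons must instead move through slow, strong spin fluctuations of their own making. The fluctuation exchange approximation (FEA) is a standard conserving description of this feedback (Bickers, Scalapino and White, 1989).

Hess, Deisz and Serene (1996) solved the FEA numerically and saw no phase transition. They found a non-Fermi liquid whose self-energy has the wrong slope at low energy, on a scale close to the mean field gap. They also reported a weak pseudogap, and fitted the peak of the spin fluctuation propagator to $B\exp(A/T)$. In a companion paper (Deisz, Hess and Serene, 1996) they modeled these features by $\Sigma(\mathbf k)=\Delta^2G(\mathbf k+\mathbf Q)$, taking $\Delta^2$ from the numerical data. The function $M_\Delta$ below, its slope $1/2$, and its pseudogap in the density of states are due to that model.

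Later work showed that self-consistent one-loop theories do not split the spectral peak on the Fermi surface (Vilk and Tremblay, 1997; Ye and Chubukov, 2023). Kontani and Ohno (2006) gave analytic evidence that the FEA obeys the Mermin-Wagner theorem, using a static approximation and an assumed form of the susceptibility. For the Hubbard model itself, rigorous weak-coupling expansions stop above $T_0$ (Afchain, Magnen and Rivasseau, 2005), and the lower temperatures are studied numerically (Schäfer et al., 2021). To our knowledge the full FEA equations have not been proved to have a solution below $T_0$, and neither $\Delta(T)$ nor the growth law has been derived from them with controlled errors.

This paper supplies these results. The picture is as follows. Static fluctuations of very long wavelength accumulate a weight $\Delta^2$, just large enough to hold the Stoner factor below one. All other fluctuations change $G$ by a relative amount $O(U)$. The modulus of $G$ is then bounded by about $1/\Delta$, but its phase still winds around the Fermi surface as it does for free electrons. This winding makes the stiffness of the fluctuations diverge logarithmically, which changes the growth law.

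In §2 we reduce the equations and state the results. In §3 we construct the solution, and in §4 we extract its properties. In §5 we treat arbitrary $U$.

## §2 The Fluctuation Exchange Equations at Half Filling

We set $t=1$ and absorb the Hartree term in the chemical potential. The FEA self-energy is
$$\Sigma(\mathbf r,\tau)=U^2[\chi+T_{\rho\rho}+T_{sf}](\mathbf r,\tau)\,G(\mathbf r,\tau)+U^2T_{pp}(\mathbf r,\tau)\,G(-\mathbf r,-\tau).$$
Here $\chi=-G(\mathbf r,\tau)G(-\mathbf r,-\tau)$ and $\chi_{pp}=G(\mathbf r,\tau)^2$. In momentum and frequency,
$$T_{sf}=\frac32\frac{U\chi^2}{1-U\chi},\qquad T_{\rho\rho}=-\frac12\frac{U\chi^2}{1+U\chi},\qquad T_{pp}=\frac{U\chi_{pp}^2}{1+U\chi_{pp}}.$$
We work on the infinite lattice and consider solutions with the symmetries of the free propagator. Particle-hole symmetry gives $G(-\mathbf r,-\tau)=-(-1)^{\mathbf r}G(\mathbf r,\tau)$, so the pair term equals twice the density term.

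Put $k_x=a+b$ and $k_y=a-b+\pi$, with $a,b$ taken modulo $2\pi$. The band energy is then $\xi=4\sin a\sin b$, and the shift by $\mathbf Q=(\pi,\pi)$ is $a\to a+\pi$. Write $k=(\varepsilon,a,b)$, with $\varepsilon$ a fermionic Matsubara frequency, and
$$\int_k=T\sum_\varepsilon\int\frac{da\,db}{(2\pi)^2},\qquad z=\varepsilon+i\xi,\qquad r=|z|,\qquad m=iG=R-iI.$$
Both $z$ and $\bar m$ have the following symmetries. The real part is odd in $\varepsilon$, and even and $\pi$-periodic in $a$ and $b$. The imaginary part is even in $\varepsilon$, and odd and $\pi$-antiperiodic in $a$ and $b$. Both parts are symmetric under $a\leftrightarrow b$.

Let $p=(\omega,p_1,p_2)$ be the transfer measured from $\mathbf Q$. The FEA becomes
$$\frac1m=z+v*\bar m,\qquad v=UF(UC),\qquad F(x)=x+\frac{3x^3}{1-x^2},\tag{1}$$
where $C(p)=\int_k m(k)\bar m(k+p)=\chi(\mathbf Q+p)$. The function $C$ is real, even in each variable, and invariant under shifting $(p_1,p_2)$ by $(\pi,\pi)$. It satisfies
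$$C(0)\mp C(p)=\tfrac12\int_k|m(k+p)\mp m(k)|^2.\tag{2}$$
We put $D(p)=C(0)-C(p)$. The Stoner factor is $UC(0)$.

Define
$$M_\Delta(z)=\frac{\bar z}{r}\,\frac{2}{r+\sqrt{r^2+4\Delta^2}},$$
and two functions of $\Delta/T$ alone,
$$f\Big(\frac\Delta T\Big)=T\sum_\varepsilon\int_{-\infty}^{\infty}d\xi\,\big[r^{-2}-|M_\Delta|^2\big],\qquad g\Big(\frac\Delta T\Big)=\Delta^2T\sum_\varepsilon\int_{-\infty}^{\infty} d\xi\,|\partial_\xi M_\Delta|^2.$$
The function $f$ increases strictly from $0$ to $\infty$. Let $T_0$ and $\Delta_0$ be the mean field transition temperature and zero temperature gap. The symbols $O$, $\lesssim$ and $\asymp$ involve absolute constants only.

**Theorem 1.** *There are $U_0,c_0>0$ such that, for $0<U<U_0$ and*
$$\exp(-e^{c_0/\sqrt U})\le T\le U,$$
*Eq. (1) has a solution with $\sup_p|UC(p)|<1$. For some $\Delta\ge0$ it has the following properties.*

*(i) At all momenta and Matsubara frequencies, $iG=M_\Delta(z)[1+O(U)]$. On the Fermi surface, for $\varepsilon>0$,*
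$$-\mathrm{Im}\,\Sigma=\tfrac12\big(\sqrt{\varepsilon^2+4\Delta^2}-\varepsilon\big)+O(U\varepsilon).$$

*(ii) The scale $\Delta$ obeys*
$$f(\Delta/T)=\max\{0,\ln(T_0/T)\}+O(\sqrt U).$$
*In particular, $\Delta/\Delta_0\to e^{-1/4}$ as $U\to0$ and $T/T_0\to0$ within the stated range.*

*(iii) The spin fluctuation propagator obeys*
$$\ln T_{sf}(\mathbf Q,0)=\frac{16}{3\pi T}\,g(\Delta/T)\,[1+O(\sqrt U)]+O(\ln(1/T)).$$
*For $T\le T_0/2$ this gives*
$$\ln T_{sf}(\mathbf Q,0)=\frac{8}{3\pi T}\Big[\ln\frac{T_0}{T}+O(1)\Big][1+O(\sqrt U)].$$

*(iv) For $0<\varepsilon\le\Delta$, the ratio of $\mathrm{Im}\,G(\mathbf r=0,i\varepsilon)$ to its free value is $\asymp(\varepsilon/\Delta)\ln(2\Delta/\varepsilon)$.*

Since $\ln(1/T_0)=2\pi/\sqrt U+O(1)$, the range extends far below every fixed power of $T_0$. The quantity in (iv) is the Matsubara form of the density of states at resolution $\varepsilon$.

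**Theorem 2.** *Let $U,T>0$ be arbitrary. Suppose that $G$ has the above symmetries, has a positive normalized spectral weight at each momentum, and satisfies $UC(0)\le1$. Suppose that it solves Eq. (1), where the static part of $v$ has finite total weight and may be supplemented by a positive point mass at $\mathbf Q$. Then $UC(0)<1$.*

The point mass represents a condensate of spin fluctuations, which could form only at $UC(0)=1$. Theorem 2 therefore excludes both a critical point and such a condensate.

## §3 Analytic Methods and Construction of the Solution

We treat the longest static fluctuations exactly and obtain the rest of the self-energy as a fixed point. Throughout §3 and §4, $U$ is small and $T$ lies in the range of Theorem 1. We put $\Lambda=\ln(1/T)$ and $\lambda=T^{70}$.

### Derivatives of convolutions

Let $\nabla$ be the forward difference quotient in frequency. Write $\langle\varepsilon\rangle=|\varepsilon|+T$ for a frequency and $\langle a\rangle=|\sin a|$ for an angle. Define
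$$X_0=\langle\varepsilon\rangle\nabla,\qquad X_1=\sin a\,\partial_a,\qquad X_2=\sin b\,\partial_b,$$
and likewise for functions of $p$. We write $A\in S(E)$ if $|X^\alpha A|\lesssim E$ for all $\alpha\in\{0,1\}^3$. The chain rule for $\nabla$ is applied by interpolating linearly between adjacent frequencies.

**Lemma 1.** *If $|X^\beta A|\le E_A$ and $|X^\beta B|\le E_B$ for all $\beta\le\alpha$, then*
$$|X^\alpha(A*B)(k)|\lesssim\int_pE_A(p)E_B(k-p)\prod_{i:\,\alpha_i=1}\theta_i,\qquad\theta_i=\frac{\langle k_i\rangle}{\langle p_i\rangle+\langle k_i-p_i\rangle}\le1.$$

*Proof.* In each variable with $\alpha_i=1$, put $n_i=\langle p_i\rangle+\langle k_i-p_i\rangle$ and $\vartheta=\langle k_i-p_i\rangle/n_i$. Let the derivative act on $B$ and insert $1=\vartheta+(1-\vartheta)$. Integrate or sum the second term by parts. The quantities $\vartheta/\langle k_i-p_i\rangle$, $(1-\vartheta)/\langle p_i\rangle$ and the derivative of $\vartheta$ are all $O(1/n_i)$. Operations in different variables commute. ∎

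### The trial set

Let $\mathcal B$ consist of the following pairs $(s,u)$. The function $s(k)$ has the symmetries of $z$ and satisfies, for $i,j,l\in\{0,1\}$:

- (a) $|X_1^jX_2^l\nabla\,\mathrm{Re}\,s|\le1/10$;
- (b) $|X_0^i\partial_a\partial_b\,\mathrm{Im}\,s|\le1/10$;
- (c) $|\nabla s|,\ |\partial_as|,\ |\partial_bs|\le1/10$;
- (d) $|\partial^ns|\le T^{1-20n}$ for all angular derivatives of order $n=1,2,3$, the last in the sense of $L^\infty$.

The positive measure $u$ on the angles $(p_1,p_2)$ has the symmetries of $C$. It is supported within $2\lambda$ of $(0,0)$ and $(\pi,\pi)$, and has mass $\Delta^2\le U^2$.

The set $\mathcal B$ is convex. It is compact for uniform convergence of $s$ at each frequency and weak convergence of $u$.

Now $\mathrm{Re}\,s$ is odd in $\varepsilon$, and $\mathrm{Im}\,s$ vanishes when $a$ or $b$ is a multiple of $\pi$. Integrating (a) and (b) therefore gives
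$$|\mathrm{Re}\,s|\le|\varepsilon|/10,\quad|\mathrm{Im}\,s|\le|\xi|/10,\quad\mathrm{Re}\,s\in S(|\varepsilon|),\quad\mathrm{Im}\,s\in S(|\xi|).\tag{3}$$
These bounds improve proportionally when the constants in (a) and (b) do. For each pair we write
$$\Gamma=T+\Delta,\qquad L=\ln(1/\Gamma),\qquad\rho=\frac1{r(r+\Gamma)}.$$

### The Green's function of a trial pair

We use a theorem of Helton, Rashidi Far and Speicher (2007). Let $\mathcal P$ be a positive linear map on a unital $C^*$-algebra, and let $\mathrm{Re}\,w$ be strictly positive. Then $m=(w+\mathcal Pm)^{-1}$ has exactly one solution with strictly positive real part, and iteration converges to it.

For $\varepsilon>0$ we apply this to continuous functions of the angles, with $w=z+s$ and $\mathcal Pm=u*m(\cdot+\mathbf Q)$. Convolution with $u$ acts on the angles only. Uniqueness gives $m$ the symmetries of §2, which also define it for $\varepsilon<0$. Hence
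$$1/m=z+s+u*\bar m,\qquad|m|\le2/|\varepsilon|.\tag{4}$$

The iterates are holomorphic in $w$ and locally bounded, so the solution $m[w]$ is holomorphic. If $|h|\le\mathrm{Re}\,w$, then $\zeta\mapsto m[w+\zeta h](k)$ has positive real part on the unit disc. By Carathéodory's inequality its Taylor coefficients are at most $2R(k)$. Polarization gives the corresponding bounds on the multilinear derivatives of $m[w]$. Since $m[w]$ commutes with translations, the chain rule and (d) give
$$|\partial^nm|\lesssim T^{-20n}|R|,\qquad n=1,2,3.\tag{5}$$

Let $y=u*\bar m-\Delta^2\bar m$. By (5), $y$ and its first two angular derivatives are $O(T^{10}/|\varepsilon|)$. Thus $y$ obeys (a)–(c) with constants $O(T^8)$.

With $\tilde w=z+s+y$, Eq. (4) reads $\tilde wm=1-\Delta^2|m|^2$. Its real part in the form $R(1-\Delta^2|m|^2)=|m|^2\mathrm{Re}\,\tilde w$ shows that $\tilde wm>0$. Therefore
$$m=M_\Delta(\tilde w).\tag{6}$$
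The function $M_\Delta(z)$ is $\bar z$ times a radial factor of order $\rho$, and applying $r\partial_r$ to that factor does not increase its order. From (3) and (c) we obtain
$$R\asymp\varepsilon\rho,\quad I\asymp\xi\rho,\quad R\in S(|\varepsilon|\rho),\quad I\in S(|\xi|\rho),\quad|\nabla m|,|\partial_am|,|\partial_bm|\lesssim\rho.\tag{7}$$
Here $\asymp$ includes equality of signs. In particular $m\in S(1/(r+\Gamma))$.

### The bubble

The free density of states is $N(\xi)=(2\pi^2)^{-1}\ln(1/|\xi|)+O(1)$ on $[-4,4]$, so $C(0)\asymp L^2$. Let $|p|$ be the larger of $|\omega|$ and the maximum-norm distance from $(p_1,p_2)$ to $\{(0,0),(\pi,\pi)\}$.

**Lemma 2.** *For all $p$,*
$$C(0)+C(p)\gtrsim L^2,\qquad D(p)\gtrsim d(p):=\min(1,|p|^2/\Gamma^2).$$
*If $|p|\ge\Gamma^{2/3}$, then $D(p)\gtrsim L^2$.*

*Proof.* By symmetry take $\omega\ge0$, $p_2\in[0,\pi/2]$, and $p_1$ in $[0,\pi/2]$ or $[\pi,3\pi/2]$. We use (2) and the signs in (7). We also use two consequences of (7):

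- $T\sum_\varepsilon I^2\gtrsim1/|\xi|$ for $|\xi|\ge\Gamma$;
- $\int da\,db\,R^2\gtrsim\ln(2/|\varepsilon|)/|\varepsilon|$ for $\Gamma/2\le|\varepsilon|\le1$.

For $\varepsilon>0$, $R(k)$ and $R(k+p)$ have the same sign. This gives the first bound.

If $p_1\in[\pi,3\pi/2]$, then $I(k)$ and $I(k+p)$ have opposite signs for $0<a,b<\pi/2$. Hence $D\gtrsim L^2$.

If $p_1\in[0,\pi/2]$, they have opposite signs for $-p_1<a<0<b<\pi/2$. This gives $D\gtrsim1+\ln^2(p_1/\Gamma)$ for $p_1\ge\Gamma$, and the same holds for $p_2$. Similarly, $R$ changes sign for $-\omega<\varepsilon<0$. This gives $D\gtrsim1$ for $\omega\ge\Gamma$, and $D\gtrsim L^2$ for $\omega\ge\Gamma^{2/3}$.

Finally, for $0<|p|<\Gamma$, use $D(np)\le n^2D(p)$ with $n=\lceil\Gamma/|p|\rceil$. ∎

Put $\sigma_j=|\sin p_j|$ and $\nu_j=\min(1,\sigma_j/\Gamma)^{1/2}$. Note that $\int dp_j\,\nu_j/\sigma_j\lesssim L$.

**Lemma 3.** *For $\alpha\ne0$, $|X^\alpha C|\lesssim L$. Moreover,*
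$$|X^\alpha C|\lesssim\begin{cases}L\nu_j&\text{if }\alpha_j=1,\ j\in\{1,2\},\\ \nu_1\nu_2&\text{if }\alpha_1=\alpha_2=1,\\ (\langle\omega\rangle/\sigma_1\sigma_2)^{1/2}&\text{if }\alpha_0=1.\end{cases}$$

*Proof.* Apply Lemma 1 to $C=-\bar m*\bar m$, with envelopes $1/(r+\Gamma)$. Primes refer to the second factor.

By Cauchy-Schwarz, the frequency sum is
$$\lesssim(|\xi|+\Gamma)^{-1/2}(|\xi'|+\Gamma)^{-1/2}\lesssim\varphi(a)\varphi(b)\varphi(a')\varphi(b'),$$
where $\varphi(a)=\langle a\rangle^{-1/2}\min(1,\langle a\rangle/\Gamma)^{1/4}$. An angular integral without a factor $\theta_j$ is at most $\int\varphi^2\lesssim L$. With that factor, the region $\langle a\rangle+\langle a'\rangle\asymp2^n\sigma_j$ contributes $\lesssim2^{-n}\min(1,2^n\sigma_j/\Gamma)^{1/2}$. The sum over $n\ge0$ is $\lesssim\nu_j$. This proves the first two cases.

For the third, use $1/r\lesssim|\varepsilon|^{-1/4}|\xi|^{-3/4}$. Each angular integral is $\lesssim\sigma_j^{-1/2}$, and
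$$T\sum_\varepsilon|\varepsilon\varepsilon'|^{-1/4}\theta_0\lesssim\langle\omega\rangle^{1/2}.$$

It remains to show $|X_0C|\lesssim L$. Cauchy-Schwarz in the angles gives $L|\varepsilon\varepsilon'|^{-1/2}$, and $T\sum_\varepsilon|\varepsilon\varepsilon'|^{-1/2}\theta_0\lesssim1$. ∎

### The new self-energy

Fix a small $\mu_0>0$, to be chosen last. Set
$$\tilde U=\min\{U,(1-\mu_0)/C(0)\},\qquad x=\tilde UC,\qquad v=\tilde UF(x).$$
Then $\tilde UL^2\lesssim1$. By Lemma 2 there is an absolute $\eta\in(0,1/4)$ such that $x\ge-1+2\eta$ everywhere, and $x\le1-2\eta$ for $|p|\ge\Gamma^{2/3}$.

Write $F=F_r+F_s$. Here $F_s$ is $F$ times a smooth cutoff that vanishes below $1-2\eta$ and equals one above $1-\eta$. Thus $F_r$ has bounded derivatives on the range of $x$. Split $v=v_r+v_s$ accordingly.

Let $\phi$ be a smooth radial cutoff in the angles, equal to one within $\lambda$ of $(0,0)$ and $(\pi,\pi)$, and zero beyond $2\lambda$. Put
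$$v_<=\delta_{\omega,0}\,\phi\,v_s,\qquad v_>=v_s-v_<,\qquad W=\int_pv_<.$$
Our map is
$$s'=(v_r+v_>)*\bar m,\qquad u'=\min(1,U^2/W)\,Tv_<(0,p_1,p_2)\frac{dp_1dp_2}{(2\pi)^2}.\tag{8}$$

**Lemma 4.** *The pair $(s',u')$ lies in $\mathcal B$. Uniformly in $\mu_0$, $s'$ obeys (a) and (b) with constants $O(U)$, and (c) with constant $O(\sqrt U)$.*

*Proof.* The symmetries and the conditions on $u'$ are immediate.

*The regular part.* The chain rule, Lemma 3 and $\tilde UL^2\lesssim1$ give
$$|X_1^jX_2^l\nabla v_r|\lesssim\frac{\tilde U^2}{(\langle\omega\rangle\sigma_1\sigma_2)^{1/2}},\qquad|X_0^i\partial_1\partial_2v_r|\lesssim\tilde U^2\frac{\nu_1\nu_2}{\sigma_1\sigma_2},\qquad|\partial_1v_r|\lesssim\tilde U^2L\frac{\nu_1}{\sigma_1}.$$

For (a), and for $\nabla s'$, put $\nabla$ on $v_r$ and use Lemma 1. With $h=|\varepsilon-\omega|+\Gamma$, the angular integral is
$$\int dp_1dp_2\,\frac{|\xi(p)|^{-1/2}}{h+|\xi(k-p)|}.$$
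By the Hardy-Littlewood rearrangement inequality it is at most its value at $a=b=0$. That value is $\lesssim Lh^{-1/2}$ for $h\le1$, and $\lesssim1/h$ otherwise. Summing against $\langle\omega\rangle^{-1/2}$ gives a total $\lesssim\tilde U^2L^2\lesssim U$.

For (b), put both angular derivatives on $v_r$ and use Lemma 1 for $X_0$. The envelope of $I$ satisfies $T\sum_\varepsilon|\xi|\rho\lesssim1$, so the result is again $\lesssim\tilde U^2L^2$.

For $\partial_as'$, differentiate $v_r$ when $|\varepsilon-\omega|\le1$ and $\bar m$ otherwise. These give $O(\tilde U^2L^3)$ and $O(\tilde U)$, both $O(\sqrt U)$. The same holds for $\partial_bs'$.

*The singular part.* If $v_s\not\equiv0$, then $UC(0)>1/2$, so $L\ge c_1/\sqrt U$ with $c_1$ absolute. Choose $c_0=c_1/20$. Since $\Lambda\le e^{c_0/\sqrt U}$, for small $U$ we have
$$\Lambda^6\Gamma^{1/3}\le U.\tag{9}$$

Second derivatives and second differences of $C$ can be shared between its two factors. By (7) they are $\lesssim\int_k\rho^2\lesssim\Lambda^2/\Gamma^2$. Since $C$ is even, this and Lemma 3 give
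$$|X_1C|,\ |X_2C|,\ |X_1X_2C|\lesssim\Lambda^2d(p).$$
The same bound holds for $X_0C$ when $\omega\ne0$.

Now use $1-x\ge\tilde UD\gtrsim\tilde Ud$ and $|F_s^{(n)}|\lesssim(1-x)^{-1-n}$. It follows that $X_1^jX_2^lv_>$ and $X_0v_>$ are bounded by a multiple of
$$E=\Lambda^4\Big(1+\frac{\Gamma^2}{p_1^2+p_2^2+\lambda^2}\Big)\mathbf 1\big[|p|\le2\Gamma^{2/3}\big].$$
The angles are measured here from the nearer singular point. For the two frequency steps adjoining $\omega=0$, we simply bound $X_0v_>$ by the two values of $v_>$. Note that $\int dp_1dp_2\,E\lesssim\Lambda^5\Gamma^{4/3}$.

Put $\nabla$ in (a), $\partial_a\partial_b$ in (b), and the single derivative in (c) on $\bar m$. By (7), the resulting factor has envelope $\rho$ in each case. Lemma 1 bounds each contribution by
$$\int_pE(p)\rho(k-p)\lesssim\Lambda^5\Gamma^{1/3}\,T\sum_{|\omega|\le1}\frac1{|\varepsilon-\omega|}\lesssim\Lambda^6\Gamma^{1/3}\le U.$$

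*Condition (d).* The static part of $v_>$ has weight $\lesssim T\Lambda^5\Gamma^{4/3}$. By (5), (9) and $|R|\lesssim1/\Gamma$, it contributes $O(UT^{1-20n})$.

In all other terms, put one derivative on $\bar m$ and at most two on $v$. The first two derivatives of $C$ are $O(T^{-3})$, and $D\gtrsim T^2$ for $\omega\ne0$. So these derivatives of $v$ are $O(T^{-12})$. As $\int_k\rho\lesssim1/T$, the total is $O(T^{-13})$, well within (d). ∎

### The fixed point

The solution of (4) depends continuously on $(s,u)$, by the equicontinuity in (5) and uniqueness. The bounds $|m|\le2/|\varepsilon|$ and $|x|\le1-\mu_0$ then make (8) continuous, by dominated convergence. The Schauder-Tychonoff theorem gives a fixed point. We must show that neither minimum in its definition alters the equations.

If $W>U^2$, then $\Delta=U$. Hence $x(0)\lesssim U\ln^2U<1/2$ and $W=0$, a contradiction. So $\Delta^2=W\le U^2$.

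If $\tilde U<U$, then $x(0)=1-\mu_0$ and $\tilde U\gtrsim\Lambda^{-2}$. Since $D\lesssim T^{-3}|p|^2$,
$$W\gtrsim T\Lambda^{-2}\int_{p_1^2+p_2^2<\lambda^2}\frac{dp_1dp_2}{\mu_0+T^{-3}|p|^2}.$$
This diverges as $\mu_0\to0$. Choosing $\mu_0$ small enough, in terms of $T$ alone, contradicts $W\le U^2$.

Thus $\tilde U=U$. Equations (4) and (8) now combine into Eq. (1), with $|UC|\le1-\mu_0$.

## §4 A Non-Fermi Liquid without Magnetic Order

At the fixed point, Lemma 4 and (3) give
$$\mathrm{Re}\,\tilde w=\varepsilon[1+O(U)],\qquad\mathrm{Im}\,\tilde w=\xi[1+O(U)].\tag{10}$$

### Self-energy and density of states

The first claim in (i) follows from (6) and (10). We also have $\Sigma=-i(\tilde w-z+\Delta^2\bar m)$. On the Fermi surface $\tilde w$ is real, and for $\tilde w>0$,
$$\Delta^2M_\Delta(\tilde w)=\tfrac12\big(\sqrt{\tilde w^2+4\Delta^2}-\tilde w\big).$$
This proves the second claim. For $\varepsilon\ll\Delta$ it gives $\Sigma\simeq-i\Delta+\frac12(i\varepsilon)$, the anomalous slope, along the whole Fermi surface.

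For (iv), note that $-\mathrm{Im}\,G=R\asymp\varepsilon\rho$. When $\varepsilon\le\Delta$,
$$\int d\xi\,N(\xi)\,\varepsilon\rho\asymp\frac\varepsilon\Delta\,\ln\frac1\varepsilon\,\ln\frac{2\Delta}\varepsilon.$$
The free value is $\asymp\ln(1/\varepsilon)$, and (iv) follows.

### The gap equation

The free bubble is $\chi_0(T)=\int d\xi\,N(\xi)\tanh(\xi/2T)/2\xi$, and $U\chi_0(T_0)=1$. Differentiation gives
$$-T\chi_0'(T)=\frac{\ln(1/T)}{2\pi^2}+O(1).\tag{11}$$
In particular, $\ln(1/T_0)=2\pi/\sqrt U+O(1)$.

We have $(r^2+2\Delta^2)^{-1}\le|M_\Delta|^2\le(r^2+\Delta^2)^{-1}$. Comparison with the BCS sum shows that $f(\delta)=\ln(1+\delta)+O(1)$ and $f(\delta)\lesssim\delta^2$. Hence $\tilde T:=T\exp f(\Delta/T)$ satisfies $\tilde T\asymp\Gamma$. Consider
$$J(\xi)=T\sum_\varepsilon|M_\Delta|^2-\frac{\tanh(\xi/2\tilde T)}{2\xi}.$$
It obeys $|J|\lesssim\min(1/\Gamma,\Gamma^2/|\xi|^3)$. By Frullani's integral and the definition of $\tilde T$, its integral over the real line vanishes. Therefore
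$$\int d\xi\,NJ=\int d\xi\,\Big(N-\frac L{2\pi^2}\Big)J=O(1).$$
Put $\mu=1-UC(0)$. With (i), we obtain
$$U\chi_0(\tilde T)=1-\mu+O(U).\tag{12}$$

If $\mu\le U$, then (11) and (12) give $\ln(\tilde T/T_0)=O(\sqrt U)$. Since $f\ge0$, this is the equation in (ii).

If $\mu>U$, then $\Delta^2=W\lesssim T\lambda^2$, so $f(\Delta/T)$ is negligible. Equation (12) gives $\ln(T_0/T)\lesssim\sqrt U$, and the equation holds again.

As $\delta\to\infty$, the BCS sum obtained by replacing $|M_\Delta|^2$ with $(r^2+\Delta^2)^{-1}$ is $\ln(e^\gamma\delta/\pi)+o(1)$, where $\gamma$ is Euler's constant. The remainder tends to
$$\frac12\int_0^\infty d(r^2)\Big[\frac1{r^2+\Delta^2}-|M_\Delta|^2\Big]=\frac14.$$
To evaluate this, substitute $r=\Delta(1/h-h)$, for which $|M_\Delta|=h/\Delta$.

The argument with $J$, applied to the mean field gap equation, gives the familiar $\Delta_0=\pi e^{-\gamma}T_0[1+O(\sqrt U)]$. Sharper asymptotics of $\Delta_0$ are given by Langmann and Lenells (2025). Hence $\Delta/\Delta_0\to e^{-1/4}$, which completes (ii).

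### Growth of the spin fluctuations

Let $\mathbf q$ be the physical momentum measured from $\mathbf Q$. By (2), (5) and square symmetry, on the support of $v_<$,
$$D=Kq^2[1+O(T)],\qquad K=\frac14\int_k|\mathrm{grad}_{\mathbf k}\,m|^2.$$
Lemma 2 and (7) give $\Gamma^{-2}\lesssim K\lesssim\Lambda^2\Gamma^{-2}$.

If $\mu\le\eta/2$, then $F_s=\frac3{2(1-x)}+O(1)$ on this support. Thus
$$\Delta^2=W=\frac{3T}{8\pi K}\Big[\ln\Big(1+\frac{UK\lambda^2}\mu\Big)+O(1)\Big][1+O(T)].$$
Since $T_{sf}(\mathbf Q,0)=3(1-\mu)^2/(2U\mu)$, it follows that
$$\ln T_{sf}(\mathbf Q,0)=\frac{8\pi K\Delta^2}{3T}[1+O(T)]+O(\Lambda).\tag{13}$$
For $\mu>\eta/2$ both sides are $O(\Lambda)$, so (13) holds in all cases.

To find $K$, differentiate (6). Lemma 4 and (3) give
$$|\partial_a(\tilde w-z)|\lesssim\sqrt U\,\big[\,|\sin b|+\min(1,|\varepsilon|/|\sin a|)\,\big],$$
and similarly for $b$. Replacing the derivative of $M_\Delta$ at $\tilde w$ by its derivative at $z$ costs $O(U\rho)$. The sizes of both errors follow from
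$$\int da\,db\,\rho^2\Big[\sin^2b+\min\Big(1,\frac{\varepsilon^2}{\sin^2a}\Big)\Big]\lesssim\frac1{|\varepsilon|(|\varepsilon|+\Gamma)^2}\lesssim\int d\xi\,|\partial_\xi M_\Delta|^2.$$
For the first inequality, use $\int da/r^2\lesssim1/|\varepsilon\sin b|$ in the first term and $r\ge|\varepsilon|$ in the second. For the second inequality, keep only the phase term in
$$|\partial_\xi M_\Delta|^2=|M_\Delta|^2\frac{\varepsilon^2}{r^4}+(\partial_r|M_\Delta|)^2\frac{\xi^2}{r^2}.\tag{14}$$
Consequently, $\mathrm{grad}\,m=\partial_\xi M_\Delta\,\mathrm{grad}\,\xi$ up to a relative error $O(\sqrt U)$ in $L^2$.

The density of states weighted by $|\mathrm{grad}\,\xi|^2$ equals
$$-\int_{-4}^\xi\xi'N(\xi')\,d\xi'=\frac8{\pi^2}+O(\min(1,|\xi|)).$$
The correction contributes $O(1/\Gamma)$ to $K$, a relative error $O(\Gamma)=O(U)$. Hence
$$K\Delta^2=\frac2{\pi^2}\,g(\Delta/T)\,[1+O(\sqrt U)].$$
With (13), this proves the first formula in (iii).

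Finally let $\Delta\gtrsim T$. The second term of (14) contributes $O(1)$ to $g$, as does the region $r>\Delta$. For $r<\Delta$ we have $\Delta^2|M_\Delta|^2=1+O(r/\Delta)$, so
$$g=T\sum_{|\varepsilon|<\Delta}\frac\pi{2|\varepsilon|}+O(1)=\frac12\ln\frac\Delta T+O(1).$$
By (ii), $\Delta\asymp T_0$ for $T\le T_0/2$. This completes the proof of Theorem 1. ∎

## §5 Beyond Weak Coupling

We now prove Theorem 2. The point is to derive the finite stiffness that the argument of Kontani and Ohno (2006) assumes. The stability estimate adapts a Perron-Frobenius argument for quadratic vector equations (Ajanki, Erdős and Krüger, 2019). In this section constants $c$ may depend on $U$, $T$ and the solution. Convolutions and $L^2$ norms refer to the angles.

The spectral representation gives $|m|\le1/|\varepsilon|$, and $R>0$ for $\varepsilon>0$. It also expresses $C(\omega,\cdot)$ as a positive superposition of functions $\Omega^2/(\Omega^2+\omega^2)$, plus a nonnegative term at $\omega=0$. Hence $v$ is nonnegative and nonincreasing in $|\omega|$.

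For $\omega\ne0$, Eq. (2) gives $C(p)<C(0)$, since $m$ cannot be periodic in frequency. The function $C$ is continuous in the angles and decays with $\omega$. It follows that
$$\sup_{p_1,p_2}v(\omega,p_1,p_2)\le c\,\frac{\ln(2+|\omega|)}{|\omega|},\qquad\omega\ne0.$$

Let $u$ be the finite static measure, including the factor $T$ and any point mass. For $\varepsilon>0$, write Eq. (1) as $1/m=w+u_\varepsilon*\bar m$, with
$$u_\varepsilon=u-Tv(2\varepsilon)\ge0,\qquad w=z+T\sum_{\omega\ne0}v(\omega)*\bar m(\varepsilon-\omega)+Tv(2\varepsilon)*\bar m(\varepsilon).$$
Pairing the frequencies $\pm\varepsilon'$ gives
$$\mathrm{Re}\,w=\varepsilon+T\sum_{\varepsilon'>0,\ \varepsilon'\ne\varepsilon}[v(\varepsilon-\varepsilon')-v(\varepsilon+\varepsilon')]*R(\varepsilon')\ge\varepsilon.$$
Also $\mathrm{Re}(1/m)\le\varepsilon+c$.

Consider the symmetric positive kernel $\mathcal K(k,k')=|m(k)|\,u_\varepsilon(k-k')\,|m(k')|$. The real part of the equation gives
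$$\mathcal K\frac R{|m|}=\frac R{|m|}\Big(1-\frac{\mathrm{Re}\,w}{\mathrm{Re}(1/m)}\Big).$$
By the Schur test, $\|\mathcal K\|\le c/(\varepsilon+c)<1$.

Let $m_h$ be the translate of $m$ by an angular vector $h$, and let $\delta m=m_h-m$. Then
$$\delta m=-mm_h(\delta w+u_\varepsilon*\delta\bar m).$$
Divide by $|mm_h|^{1/2}$ and take absolute values. The kernel acting on $|\delta m|/|mm_h|^{1/2}$ is the geometric mean of $\mathcal K$ and its translate. By Cauchy-Schwarz it obeys the same norm bound. Hence
$$\|\delta m(\varepsilon)\|_2\le c\,\varepsilon^{-2}\|\delta w(\varepsilon)\|_2.\tag{15}$$

Let $\gamma_\ell$ be the supremum of the moduli of the Fourier coefficients of $v(\omega)$, over $\omega\ne0$ and lattice distances greater than $\ell$. The Riemann-Lebesgue lemma and the decay in $\omega$ give $\gamma_\ell\to0$.

Put $Y=\sup_\varepsilon\varepsilon^2\|\delta m(\varepsilon)\|_2$, which is finite by (15). Split the Fourier series of $w-z$ at distance $\ell$. Parseval's identity and (15) yield
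$$Y\le c\,\ell|h|+c\,\gamma_\ell Y.$$
Choosing $\ell$ large gives $Y\le c|h|$. By (2), the static bubble then satisfies $D\le c|p|^2$.

If $UC(0)=1$, the static interaction is therefore at least a positive multiple of $1/|p|^2$ near $p=0$. In two dimensions this has infinite weight, contrary to hypothesis. ∎

## §6 Conclusions

At weak coupling, the non-Fermi liquid found numerically by Hess, Deisz and Serene is a true solution of the FEA, and we have determined it through the crossover at $T_0$ and far below. Its energy scale is tied to the mean field gap, as they observed, with limiting ratio $e^{-1/4}$. The pseudogap that appears weak at accessible temperatures deepens without limit: at resolution $\pi T$ the density of states is suppressed by a factor of order $(T/T_0)\ln(T_0/T)$.

Their Arrhenius fit does not persist. The quantity $T\ln T_{sf}(\mathbf Q,0)$ grows as $(8t/3\pi)\ln(T_0/T)$. The Hubbard model itself is expected to have a finite stiffness and an Arrhenius law (Chakravarty, Halperin and Nelson, 1989), so we regard the logarithm as a defect of the approximation.

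These results concern the FEA, not the exact model. Theorem 1 does not establish uniqueness, cover the moderate couplings used numerically, or reach below the stated temperature. It is a statement on the Matsubara axis, and we have not shown that the constructed solution has positive spectral weight. Theorem 2 holds for all $U$ and $T>0$, but assumes that positivity and does not assert existence.
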